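\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The average number of subgroups of $\Z_m\times\Z_n$]
{A short proof of the asymptotic formula for the average number of subgroups
of $\Z_m\times\Z_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11N45}
\keywords{subgroup, asymptotic formula, Piltz divisor problem, mean square}

\begin{abstract}
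Zhai recently counted the subgroups, and the cyclic subgroups, of the groups
$\Z_m\times\Z_n$ with $m,n\le x$ up to an error $O(x^{139/96+\eps})$. We deduce
this theorem from the classical bounds in the Dirichlet and Piltz divisor
problems by one identity and one partial summation, with no Vorono\"{\i} formula
and no contour integration. The argument is reversible, so the theorem is
equivalent to Kolesnik's bound in the Piltz problem. The same identity also
sharpens both of Zhai's mean value theorems and proves his conjecture on the
mean square of the error term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Divisor problems and the subgroups of $\Z_m\times\Z_n$}

Write $\tau_k(n)$ for the number of ordered factorizations of $n$ into $k$
factors. For $k=2,3$ and every real $x>0$ put
\[
D_k(x):=\sum_{n\le x}\tau_k(n)=M_k(x)+\Delta_k(x),\qquad
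M_k(x):=\operatorname*{Res}_{s=1}\zeta^k(s)\frac{x^s}{s}.
\]
Thus $M_k(x)/x$ is a polynomial in $\log x$ of degree $k-1$. We omit the index
when $k=2$, so that $M(x)=x(\log x+2\gamma-1)$. The divisor problems of
Dirichlet and Piltz ask for the sizes of $\Delta(x)$ and $\Delta_3(x)$.

The cyclic group $\Z_n$ has $\tau(n)$ subgroups, so $D(x)$ is a count of
subgroups. For the analogous count with two factors, let $\Z_m\times\Z_n$ have
$s(m,n)$ subgroups, of which $c(m,n)$ are cyclic. Hampejs, Holighaus, T\'oth and
Wiesmeyr \cite{HHTW} showed that
\begin{equation}\label{eq:sc}
\begin{aligned}
s(m,n)&=\sum_{d\mid\gcd(m,n)}\varphi(d)\tau(m/d)\tau(n/d),\\
c(m,n)&=\sum_{d\mid\gcd(m,n)}(\mu*\varphi)(d)\tau(m/d)\tau(n/d).
\end{aligned}
\end{equation}
Put
\[
S^{(1)}(x):=\sum_{m,n\le x}s(m,n),\qquad C^{(1)}(x):=\sum_{m,n\le x}c(m,n).
\]
Let $S^{(2)}(x)$ and $C^{(2)}(x)$ be the same sums restricted to
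$\gcd(m,n)>1$, that is, to the groups of rank two, and let
$\F:=\{S^{(1)},S^{(2)},C^{(1)},C^{(2)}\}$.

For each $f\in\F$, Nowak and T\'oth \cite{NT} found constants $A_{r,f}$ such that
\begin{equation}\label{eq:Ef}
E_f(x):=f(x)-x^2\sum_{r=0}^3A_{r,f}\log^rx
\end{equation}
is $O(x^{1117/701+\eps})$. They used the hyperbola method. T\'oth and Zhai
\cite{TZ} obtained $O(x^{3/2}\log^{13/2}x)$ from a two-dimensional Perron
formula. Zhai \cite{Zh} then reached $O(x^{139/96+\eps})$ and began the study of
the mean values of $E_f$. Our purpose is to give a short proof of Zhai's bound.

\subsection{Statements of results}

The main theorem is the following; it is Theorem 1 of \cite{Zh}.

\begin{theorem}\label{th:1}
For every $f\in\F$ we have $E_f(x)\ll x^{139/96+\eps}$.
\end{theorem}

\begin{remark}
The proof in \cite{Zh} passes through a new divisor problem, for the function
$\tau_3^{(1)}(n)=\sum_{abc=n}\log c$. A truncated Vorono\"{\i} formula for its
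error term is derived from the functional equation of $\zeta(s)$ by stationary
phase. The resulting sums are then bounded by an exponential sum estimate taken
from inside Kolesnik's proof that $\Delta_3(x)\ll x^{43/96+\eps}$.

None of this is needed. By symmetry $\tau_3^{(1)}(n)=\frac13\tau_3(n)\log n$,
which is the familiar identity $(\zeta^3)'=3\zeta^2\zeta'$. The principal part
of the count is therefore a sum of $\tau_3(n)$ against a smooth weight; see
\eqref{eq:key}. The rest of \eqref{eq:key} and the M\"obius factors are handled
by absolute convergence, so the mean square of $\Delta(x)$ is not needed either.

We keep the auxiliary sums $S(x)$ and $U(x)$ and the reduction \eqref{eq:f}
from \cite{NT}. From \cite{Zh} we keep the idea of writing $S(x)$ as a sum over
one variable, and the Euler product used for $U(x)$.
\end{remark}

The one deep input is the statement of Kolesnik's theorem, which is also quoted
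in \cite{Zh} and which we do not reprove. The next result shows that every proof
of Theorem \ref{th:1} must either use that theorem or prove it again.

\begin{corollary}\label{cor:1}
Let $f\in\F$ and $1/3\le\alpha<1$. Then $E_f(x)\ll x^{1+\alpha+\eps}$ for every
$\eps>0$ if and only if $\Delta_3(x)\ll x^{\alpha+\eps}$ for every $\eps>0$.
\end{corollary}

In particular, Conjecture 1 of \cite{Zh}, that $E_f(x)\ll x^{4/3+\eps}$, is
equivalent to the classical conjecture $\Delta_3(x)\ll x^{1/3+\eps}$.

The other two theorems of \cite{Zh} also follow from \eqref{eq:key}, in sharper
forms. In \cite[Theorem 2]{Zh} the next estimate has exponent $13/6+\eps$.

\begin{theorem}\label{th:2}
For every $f\in\F$ we have $\int_1^XE_f(x)\,dx\ll X^{2+\eps}$.
\end{theorem}

Let $j=1$ for $f=S^{(1)},S^{(2)}$ and $j=2$ for $f=C^{(1)},C^{(2)}$. Put
$\mu_1:=\mu$, $\mu_2:=\mu*\mu$ and
\[
B_j:=\sum_{m=1}^\infty\Big(\sum_{nd=m}
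\frac{\tau_3(n)\mu_j(d)}{n^{2/3}d^{4/3}}\Big)^2>0 .
\]

\begin{theorem}\label{th:3}
For every $f\in\F$ we have
\[
\int_1^XE_f^2(x)\,dx=\int_1^Xx^{8/3}Q_j(\log x)\,dx+O(X^{11/3-1/300+\eps}),
\]
where $Q_j$ is a quadratic polynomial with leading coefficient $8B_j/(27\pi^2)$.
\end{theorem}

This proves Conjecture 2 of \cite{Zh}. The proof uses a result of Lester
\cite{Le} on $\Delta_3(x)$, and the saving $1/300$ has not been optimized.

\begin{corollary}\label{cor:2}
For every $f\in\F$ and $X\ge2$ we have
\[
\int_1^XE_f^2(x)x^{-11/3}\,dx=\frac{8B_j}{81\pi^2}\log^3X+O(\log^2X).
\]
\end{corollary}

Theorem 3 of \cite{Zh} is this formula with the error $O(\log^3X/\log\log X)$.
The constant $B_j$ is called $B_{2,j}(2/3)$ there.

Sections \ref{sec:lemmas}--\ref{sec:main} contain the whole proof of Theorem
\ref{th:1} and Corollary \ref{cor:1}. Sections \ref{sec:first} and
\ref{sec:second} treat the mean values and play no part in that proof.

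\medskip
\noindent\textbf{Notation.} As usual, $\mu$ and $\varphi$ are the functions of
M\"obius and Euler, $\gamma$ is Euler's constant and $*$ is Dirichlet
convolution. Summation variables run over the positive integers, and $p$ runs
over the primes. An estimate containing $\eps$ is asserted for every
sufficiently small $\eps>0$, with an implied constant that may depend on $\eps$.

\section{Some preliminary lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:input}
For all $y>0$ we have $\Delta(y)\ll y^{1/3+\eps}$ and
$\Delta_3(y)\ll y^{43/96+\eps}$.
\end{lemma}

\begin{proof}
For $y\ge1$ these are the theorems of Vorono\"{\i} (see \cite[Theorem 12.2]{Ti})
and Kolesnik \cite{Ko}. For $y<1$ we have $\Delta_k(y)=-M_k(y)\ll y^{1-\eps}$.
\end{proof}

From now on $\theta$ is any fixed number in $(1/4,2/5]$ such that
$\Delta(y)\ll y^\theta$ for all $y>0$. The value $\theta=2/5$ is enough for
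Theorem \ref{th:1}.

By a \emph{main term} we mean a function $x^2P(\log x)$, where $P$ is a
polynomial of degree at most $3$. For $1\le\beta<2$, let $\A_\beta$ be the vector
space of functions $F$ on $(0,\infty)$ that vanish on $(0,1)$ and have a main
term such that
\begin{equation}\label{eq:A}
E_F(x):=F(x)-x^2P(\log x)\ll x^\beta\qquad(x\ge1).
\end{equation}
These spaces increase with $\beta$. The polynomial $P$ is determined by $F$, so
the notation agrees with \eqref{eq:Ef}. Since $\beta<2$, the bound \eqref{eq:A}
holds for $0<x<1$ as well. This spares us all truncations in the standard
convolution argument that follows.

\begin{lemma}\label{lem:conv}
If $F\in\A_\beta$ and $\sum_d|a(d)|d^{-\beta}<\infty$, then $\sum_da(d)F(x/d)$
belongs to $\A_\beta$, and its error term is $\sum_da(d)E_F(x/d)$.
\end{lemma}

\begin{proof}
The series $x^2\sum_da(d)d^{-2}P(\log x-\log d)$ converges absolutely and is a
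main term. What remains is
$\sum_da(d)E_F(x/d)\ll x^\beta\sum_d|a(d)|d^{-\beta}$.
\end{proof}

\section{A divisor problem for coprime pairs}\label{sec:U}

By \eqref{eq:sc}, the pairs with $\gcd(m,n)=1$ contribute
\[
U(x):=\sum_{\substack{m,n\le x\\ \gcd(m,n)=1}}\tau(m)\tau(n)
\]
to both $S^{(1)}(x)$ and $C^{(1)}(x)$. Estimates of the following kind are known
\cite[Lemma 3]{NT}, \cite[Proposition 4.1]{Zh}. For completeness we include a
condensed form of Zhai's argument.

\begin{proposition}\label{prop:U}
We have $U\in\A_{1+\theta+\eps}$.
\end{proposition}

\begin{proof}
With $u=p^{-s}$ and $v=p^{-z}$, the Euler factor at $p$ of
$\sum_{\gcd(m,n)=1}\tau(m)\tau(n)m^{-s}n^{-z}$ is
\[
\frac1{(1-u)^2}+\frac1{(1-v)^2}-1=\frac{1-uv(2-u)(2-v)}{(1-u)^2(1-v)^2}.
\]
So this series equals $\zeta^2(s)\zeta^2(z)\sum_{a,b}h(a,b)a^{-s}b^{-z}$, where
$h$ is symmetric and
\begin{equation}\label{eq:h}
\sum_{a,b}\frac{|h(a,b)|}{a^\sigma b^\lambda}
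\le\prod_p\Big(1+\frac9{p^{\sigma+\lambda}}\Big)<\infty
\qquad(\sigma,\lambda\ge0,\ \sigma+\lambda>1).
\end{equation}
Hence $U(x)=\sum_{a,b}h(a,b)D(x/a)D(x/b)$. Replacing both factors $D$ by $M$
gives a main term, and by symmetry the difference is
\begin{equation}\label{eq:EU}
E_U(x)=\sum_{a,b}h(a,b)\big(M(x/a)+D(x/a)\big)\Delta(x/b).
\end{equation}
For $x\ge1$ the middle factor is
$\ll(x/a)\log(2ax)\ll x^{1+\eps}a^{-3/4}$, and
$\Delta(x/b)\ll x^\theta b^{-\theta}$. Since $3/4+\theta>1$, the claim follows
from \eqref{eq:h}.
\end{proof}

\section{Proofs of Theorem 1 and Corollary 1}\label{sec:main}

Put $S(x):=\sum_\ell\ell D(x/\ell)^2$. Summing \eqref{eq:sc} over $m,n\le x$ and
using $\varphi(q)=\sum_{d\ell=q}\mu(d)\ell$, we get
\begin{equation}\label{eq:f}
f(x)=\sum_d\mu_j(d)S(x/d)-\delta U(x)\qquad(f\in\F),
\end{equation}
where $\delta=0$ for $S^{(1)},C^{(1)}$ and $\delta=1$ for $S^{(2)},C^{(2)}$.

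\subsection{An identity for $S(x)$}

At an integer $k\ge1$, the function $D^2$ jumps by
\[
\tau(k)\big(2D(k)-\tau(k)\big)=2\tau(k)M(k)+r(k),
\]
where
\begin{equation}\label{eq:r}
r(k):=\tau(k)\big(2\Delta(k)-\tau(k)\big)\ll k^{\theta+\eps}.
\end{equation}
Therefore $S(x)=\sum_{k\ell\le x}\ell\big(2\tau(k)M(k)+r(k)\big)$.

As $(a,b,\ell)$ runs over the solutions of $ab\ell=n$, the numbers $\log a$,
$\log b$ and $\log\ell$ have the same mean, which must be $\frac13\log n$. Thus
\[
\sum_{k\ell=n}2\ell\,\tau(k)M(k)
=2n\sum_{ab\ell=n}(\log a+\log b+2\gamma-1)=w(n)\tau_3(n),
\]
where $w(y):=y\big(\frac43\log y+4\gamma-2\big)$. With
\[
W(x):=\sum_{n\le x}w(n)\tau_3(n),\qquad
L(x):=\sum_{\ell\le x}\ell=\frac{x^2}2+O(x),
\]
we have proved the identity
\begin{equation}\label{eq:key}
S(x)=W(x)+\sum_kr(k)L(x/k).
\end{equation}

\subsection{Proof of Theorem 1}

Let $\beta=139/96+\eps$. Partial summation gives
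\begin{equation}\label{eq:W}
W(x)=\int_0^xw(y)M_3'(y)\,dy+w(x)\Delta_3(x)-\int_0^xw'(y)\Delta_3(y)\,dy.
\end{equation}
The first integrand is $y$ times a cubic polynomial in $\log y$, so the first
integral is a main term. By Lemma \ref{lem:input} the other two terms are
$O(x^\beta)$. Hence $W\in\A_\beta$.

Since $\beta>1+\theta$, the series $\sum_k|r(k)|k^{-\beta}$ converges by
\eqref{eq:r}. Also $L\in\A_\beta$. So \eqref{eq:key} and Lemma \ref{lem:conv}
give $S\in\A_\beta$. Finally $\sum_d|\mu_j(d)|d^{-\beta}$ converges, and
$U\in\A_\beta$ by Proposition \ref{prop:U}. So \eqref{eq:f} and Lemma
\ref{lem:conv} give $f\in\A_\beta$, which is Theorem \ref{th:1}. \qed

\subsection{Proof of Corollary 1}

Let $\beta=1+\alpha+\eps<2$. By Lemma \ref{lem:input} we may choose
$\theta<\beta-1$. The argument just given then proves the ``if'' part.

Conversely, let $f\in\A_\beta$. M\"obius inversion turns \eqref{eq:f} into
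$S(x)=\sum_d\tau_j(d)(f+\delta U)(x/d)$. By Lemma \ref{lem:conv} we get
$S\in\A_\beta$, and then $W\in\A_\beta$ from \eqref{eq:key}. The main term of $W$
is the first integral in \eqref{eq:W}, so $dE_W=w\,d\Delta_3$. For $y\ge2$ we have
$w(y)\asymp y\log y$ and $w'(y)\ll\log y$. Integration by parts now gives
\[
\Delta_3(x)-\Delta_3(2)=\int_2^x\frac{dE_W(y)}{w(y)}
\ll x^{\beta-1}+\int_2^xy^{\beta-2}\,dy\ll x^{\alpha+\eps},
\]
as required. \qed

\section{Proof of Theorem 2}\label{sec:first}

\subsection{An expression for $E_f(x)$}

We begin with an estimate of classical type, proved by the method of
\cite[Section 12.2]{Ti}.

\begin{lemma}\label{lem:int}
For $k=2,3$ and all $y>0$ we have $\int_0^y\Delta_k(u)\,du\ll y^{1+\eps}$.
\end{lemma}

\begin{proof}
For $y\le2$ this follows from $\Delta_k(u)\ll u^{1/2}$. For $y>2$ write
$s=\sigma+it$ and start from
\[
\int_0^yD_k(u)\,du=\frac1{2\pi i}\int_{\sigma=1+\eps}
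\zeta^k(s)\frac{y^{s+1}}{s(s+1)}\,ds .
\]
The part with $|t|>y$ is $O(y^{1+\eps})$. Move the rest to $\sigma=-\eps$. The
poles at $1$ and $0$ contribute $\int_0^yM_k(u)\,du+O(y)$. The horizontal
segments contribute $O(y)$, by the convexity bound
$\zeta(s)\ll|t|^{(1+\eps-\sigma)/2}$. So does the part of the new line with
$|t|\le1$.

By conjugation it remains to treat $\sigma=-\eps$, $1\le t\le y$. There the
functional equation and Stirling's formula give
\[
\zeta^k(s)=\Big(\frac t{2\pi}\Big)^{k(1/2-s)}e^{ik(t+\pi/4)}
\big(1+O(t^{-1})\big)\sum_n\tau_k(n)n^{s-1}.
\]
With $\phi_n(t)=t\log(ny)-kt\log(t/2\pi)+kt$, this part is therefore
\[
\ll y^{1-\eps}\sum_n\frac{\tau_k(n)}{n^{1+\eps}}
\Big(1+\Big|\int_1^yt^{k(1/2+\eps)-2}e^{i\phi_n(t)}\,dt\Big|\Big).
\]
Since $\phi_n''(t)=-k/t$, the second derivative test \cite[Lemma 4.4]{Ti} and
partial integration bound the integral over any subinterval of $[T,2T]$, $T\ge1$,
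by $O(T^{3\eps})$, uniformly in $n$. The total is $O(y^{1+2\eps})$.
\end{proof}

By \eqref{eq:f}, \eqref{eq:key}, \eqref{eq:W} and Lemma \ref{lem:conv}, we have
for all $x,y>0$
\begin{align}
E_f(x)&=\sum_d\mu_j(d)E_S(x/d)-\delta E_U(x),\label{eq:EfS}\\
E_S(y)&=w(y)\Delta_3(y)-\int_0^yw'(u)\Delta_3(u)\,du+\sum_kr(k)E_L(y/k).
\label{eq:ES}
\end{align}
For all $y>0$, the integral in \eqref{eq:ES} is $O(y^{1+\eps})$ by Lemma
\ref{lem:int} and partial integration. The series in \eqref{eq:ES} converges
absolutely and is $O(y^{1+\theta+\eps})$, as in Lemma \ref{lem:conv}. Together
with Proposition \ref{prop:U}, this proves the following.

\begin{proposition}\label{prop:E}
For $f\in\F$ and $x\ge1$ we have
\[
E_f(x)=\sum_d\mu_j(d)w(x/d)\Delta_3(x/d)+O(x^{1+\theta+\eps}).
\]
\end{proposition}

\subsection{Proof of Theorem 2}

We first show that
\begin{equation}\label{eq:intES}
\int_0^YE_S(y)\,dy\ll Y^{2+\eps}\qquad(Y>0).
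\end{equation}
For the first two terms of \eqref{eq:ES} this follows from Lemma \ref{lem:int} by
partial integration. For the third, the same lemma shows that for $u\ge1$
\[
R(u):=\sum_{k\le u}r(k)=D(u)^2-2\int_0^uM\,dD
=\Delta(u)^2+2\int_0^uM'(v)\Delta(v)\,dv\ll u^{1+\eps}.
\]
Put $g(u):=\int_0^YE_L(y/u)\,dy=u\int_0^{Y/u}E_L(v)\,dv$. Since
$E_L(v)\ll v^{1+2\eps}$ for all $v>0$, both $g(u)/u$ and $g'(u)$ are
$O((Y/u)^{2+2\eps})$. Hence
\[
\sum_kr(k)g(k)=-\int_1^\infty R(u)g'(u)\,du\ll Y^{2+2\eps},
\]
which proves \eqref{eq:intES}. It follows that the sum over $d$ in
\eqref{eq:EfS} has integral
$\ll\sum_d\tau(d)\,d\,(X/d)^{2+\eps}\ll X^{2+\eps}$ over $[1,X]$.

For $E_U$, write $M+D=2M+\Delta$ in \eqref{eq:EU}. We have
$\Delta(x/a)\Delta(x/b)\ll(x^2/ab)^{1/2+\eps}$. Lemma \ref{lem:int} gives
$\int_0^x\Delta(u/b)\,du\ll x^{1+2\eps}b^{-2\eps}$, so by partial integration
\[
\int_1^XM(x/a)\Delta(x/b)\,dx\ll X^{2+3\eps}a^{-1+\eps}b^{-2\eps}.
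\]
Now \eqref{eq:h} yields $\int_1^XE_U(x)\,dx\ll X^{2+3\eps}$, and Theorem
\ref{th:2} follows. \qed

\section{Proofs of Theorem 3 and Corollary 2}\label{sec:second}

In this section we take $\theta=33/100=1/3-1/300$. This is allowed by van der
Corput's bound $\Delta(y)\ll y^{27/82+\eps}$ \cite[Theorem 12.4]{Ti}. We also
quote the following result.

\begin{lemma}[{Lester \cite[Proposition 2.1]{Le}}]\label{lem:Lester}
For fixed $0<\kappa\le1/2$ and $Y\ge1$ we have
\[
\frac1Y\int_Y^{2Y}\Big(\Delta_3(y)-\frac{y^{1/3}}{\pi\sqrt3}
\sum_{n\le Y^\kappa}\frac{\tau_3(n)}{n^{2/3}}\cos\big(6\pi(ny)^{1/3}\big)\Big)^2dy
\ll Y^{2/3-\kappa/6+\eps}.
\]
\end{lemma}

Taking $\kappa$ small and estimating the sum trivially, we get
$Y^{-1}\int_Y^{2Y}\Delta_3^2(y)\,dy\ll Y^{2/3+\eps}$. This bound is clear for
$0<Y<1$ too.

\subsection{Proof of Theorem 3}

Let $X\ge1$, $N:=X^{1/24}$ and $\|F\|^2:=X^{-1}\int_X^{2X}F^2(x)\,dx$. By the
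last bound, the $d$-th term in Proposition \ref{prop:E} has norm
$\ll X^{4/3+\eps}d^{-4/3+\eps}$. So the terms with $d>N$ have total norm
$\ll X^{4/3-1/72+\eps}$. To each term with $d\le N$ we apply Lemma
\ref{lem:Lester} with $Y=X/d$ and $\kappa=1/24$. The resulting errors have total
norm $\ll X^{4/3-1/288+\eps}$. Hence
\begin{equation}\label{eq:approx}
\|E_f-G\|\ll X^{4/3-1/300+\eps},
\end{equation}
where
\begin{align*}
G(x)&:=\sum_{d\le N}\ \sum_{n\le(X/d)^{1/24}}
a_{n,d}(x)\cos\big(6\pi(nx/d)^{1/3}\big),\\
a_{n,d}(x)&:=\frac{\tau_3(n)\mu_j(d)}{\pi\sqrt3\,n^{2/3}d^{4/3}}\,
x^{4/3}\Big(\frac43\log\frac xd+4\gamma-2\Big).
\end{align*}

We evaluate $\|G\|^2$ by Cram\'er's method \cite{Cr}. Expanding $G^2$ gives the
terms
\[
\tfrac12a_{n,d}(x)a_{n',d'}(x)\cos(6\pi\lambda x^{1/3}),\qquad
\lambda=(n/d)^{1/3}\pm(n'/d')^{1/3}.
\]
All of $n,d,n',d'$ are at most $N$, so $|\lambda|\gg N^{-8/3}$ whenever
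$\lambda\ne0$. After one integration by parts, the terms with $\lambda\ne0$
contribute
\[
\ll X^{8/3+\eps}X^{2/3}N^{8/3}
\Big(\sum_{n,d\le N}n^{-2/3}d^{-4/3}\Big)^2
\ll X^{10/3+\eps}N^{10/3}\ll X^{7/2}
\]
to $\int_X^{2X}G^2(x)\,dx$.

The terms with $\lambda=0$ have $nd'=n'd=m$, say, and then $nn'dd'=m^2$. For each
$m$ there are $\tau(m)^2$ such quadruples, and each gives a term
$O(X^{8/3+\eps}m^{-4/3+\eps})$. All quadruples with $m\le N^{1/2}$ occur in
$G^2$. So, up to an error $O(X^{8/3+\eps}N^{-1/6})$, the terms with $\lambda=0$
add up to
\[
\frac12\sum_{nd'=n'd}a_{n,d}(x)a_{n',d'}(x)=:x^{8/3}Q_j(\log x),
\]
where the sum is now over all positive integers. Grouping by $m$, we see that
$Q_j$ is a quadratic polynomial with leading coefficient
\[
\frac12\cdot\frac1{3\pi^2}\cdot\frac{16}9\,B_j=\frac{8B_j}{27\pi^2}.
\]
We have shown that
\[
\int_X^{2X}G^2(x)\,dx=\int_X^{2X}x^{8/3}Q_j(\log x)\,dx+O(X^{11/3-1/144+\eps}).
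\]
In particular $\|G\|\ll X^{4/3+\eps}$. By \eqref{eq:approx} and Cauchy's
inequality, replacing $G$ by $E_f$ changes the left side by
$O(X^{11/3-1/300+\eps})$. Summing over dyadic intervals proves Theorem
\ref{th:3}. \qed

\subsection{Proof of Corollary 2}

Let $H(X)$ be the error term in Theorem \ref{th:3}. Then
\[
\int_1^XE_f^2(x)x^{-11/3}\,dx
=\int_1^XQ_j(\log x)\frac{dx}x+\int_1^Xx^{-11/3}\,dH(x).
\]
The first integral on the right is a cubic polynomial in $\log X$ with leading
coefficient $8B_j/(81\pi^2)$. The second is $O(1)$ by partial integration. \qed

\end{document}
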